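\documentclass[a4paper, leqno, 12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cMb}{\overline{\mathcal{M}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}

\begin{document}

\title{Quadratic Differentials and the Singularities of the Moduli Space of Stable Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an algebraically closed field of characteristic $p>0$ and an integer $g\ge 4$, we prove that the coarse moduli space of stable $n$-pointed curves of genus $g$ is Kawamata log terminal if and only if $p\ge 5$. The same condition decides whether this space, together with its boundary, is log canonical. For $p\ge5$ we bound the wild different by traces, using the Galois module structure of the space of quadratic differentials. For $p=2$ and $p=3$ both properties fail along the locus of curves with a supersingular elliptic tail.
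\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\Mb_{g,n}$ be the coarse moduli space of stable $n$-pointed curves of genus $g$ over $k$, with reduced boundary divisor $\partial$. Near the point of a smooth curve $X$, the space $\Mb_g$ is the quotient by $\Aut(X)$ of a smooth germ with cotangent space $H^0(X,\Omega_X^{\otimes2})$. The fixed scheme of a subgroup $G$ is the equivariant deformation space studied by Bertin and M\'ezard \cite{BM}. Its cotangent space is the space of coinvariants $H^0(X,\Omega_X^{\otimes 2})_G$, whose dimension was computed by K\"ock and Kontogeorgis \cite{KK} for $p$-groups that are cyclic or act with weak ramification. We are concerned with the singularities that such actions, for arbitrary groups, create on the moduli space.

In characteristic zero every finite quotient of a smooth variety is Kawamata log terminal (klt). For a similar general reason the pair $(\Mb_{g,n},\partial)$ is log canonical (lc), see \cite[Appendix~A]{HH} and \cite[Section~5]{CCM}. These two facts are the starting point of the log minimal model program for $\Mb_{g,n}$. They remain true if no curve involved has an automorphism of order $p$, which is the case for $p>\max(2g+1,3)$.

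For wild actions there is no such general principle. Yasuda \cite{Y1,Y2} has shown that even a linear quotient by $\ZZ/p\ZZ$ need not be lc. Linear actions of some further groups have been analysed, see for instance \cite{TY}. The actions that occur on $\Mb_{g,n}$ are not given linearly, however, and for fixed $p$ every finite $p$-group occurs as $g$ grows. We prove the following.

\begin{theorem}\label{main}
Let $g\ge 4$ and $n\ge0$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $p\ge5$.
\item[(b)] The variety $\Mb_{g,n}$ is klt.
\item[(c)] The pair $(\Mb_{g,n},\partial)$ is lc.
\end{enumerate}
If $p=2$, the variety $\Mb_{g,n}$ is not even lc.
\end{theorem}

Section~\ref{criterion} contains a criterion for arbitrary non-linear actions. The loss of log discrepancy in a wild quotient is bounded by the valuation of any trace $\sum_\sigma\sigma f$. It therefore suffices to find a combination of traces with squarefree initial monomial, and this can be tested on the cotangent space, see Proposition~\ref{tracecriterion}.

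In Section~\ref{smooth} we verify the criterion for $H^0(X,\Omega_X^{\otimes2})$, for every smooth curve $X$ of genus at least $2$ and every $p$-group, when $p\ge5$. There is a single exceptional curve, of genus $2$ in characteristic $5$, see Theorem~\ref{smooththm}.

Section~\ref{stable} passes to stable curves and proves (b) and (c) for $p\ge5$, in fact for all but three pairs $(g,n)$, see Theorem~\ref{stablethm}. It follows that $\Mb_{g,n}$ is the log canonical model of the moduli space of smooth curves for $g\ge4$, and that canonical forms on the moduli stack are regular on all birational models, see Corollaries~\ref{lcmodel} and~\ref{forms}. We do not prove the finer theorem of Harris and Mumford \cite{HM} on the extension of \emph{pluri}canonical forms in characteristic $p$.

In Section~\ref{small} we treat $p=2$ and $p=3$. The offending divisor is obtained by blowing up the locus of cuspidal curves, see Theorem~\ref{smallthm}. Section~\ref{appendix} is an appendix with two lemmas on Artin--Schreier covers.

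\medskip
{\bf Notations.} A valuation $v$ of a function field over $k$ is \emph{divisorial} if $v=c\cdot\mathrm{ord}_E$ for some $c>0$ and some prime divisor $E$ on a normal model. For a non-zero rational $m$-canonical form $\eta$ we then put
\[A_v(\eta)=c\left(1+\tfrac1m\,\mathrm{ord}_E(\eta)\right).\]
A pair $(M,\partial)$ is lc if $A_v(\eta)\ge0$ whenever $\eta$ generates a multiple of $K_M+\partial$ at the centre of $v$. The variety $M$ is klt if $A_v(\eta)>0$ whenever $\eta$ generates a multiple of $K_M$ there. No resolution of singularities is used.

We write $\cMb_{g,n}$ for the moduli stack, $\delta$ for its boundary, $\lambda$ for the Hodge class and $\psi$ for the sum of the cotangent classes. The divisor of curves with an unmarked elliptic tail is $\delta_1$. Being locally a finite quotient of a smooth variety, $\Mb_{g,n}$ is $\mathbb{Q}$-factorial. The fibre of $\Omega^1_{\cMb_{g,n}}(\log\delta)$ at a curve $X$ with divisor of marked points $D$ is $H^0(X,\omega_X^{\otimes2}(D))$, compare \cite[\S2]{HM}.

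Modules are finite-dimensional left modules. For a $k[G]$-module $V$ let $S(V)$ be its symmetric algebra and let $I_GV$ be the span of all $\sigma z-z$, so that $V_G=V/I_GV$. We write $\Tr=\sum_{\sigma\in G}\sigma$, and $1_H$ for the characteristic function of a subgroup $H$.

\section{The Trace Criterion}\label{criterion}

In this section $p$ is arbitrary. We bound the effect of a wild quotient on log discrepancies in terms of the cotangent representation.

Let $K'/K$ be a finite separable extension of function fields, let $v'$ be a divisorial valuation of $K'$ with value group $\ZZ$ and let $v$ be its restriction to $K$, which is again divisorial. Let $e$ be the ramification index, $d$ the exponent of the different and $\varepsilon=d-e+1$. Then $\varepsilon\ge0$, with equality in the tame case, and the ramification formula reads
\begin{equation}\label{hurwitz}
A_v(\eta)=A_{v'}(\eta)-\varepsilon
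\end{equation}
for every pluricanonical form $\eta$ of $K$. If $K'/K$ is Galois and its group fixes $v'$, then
\begin{equation}\label{trace}
v'(\Tr f)\ \ge\ e\left\lfloor\frac{v'(f)+d}{e}\right\rfloor\ \ge\ v'(f)+\varepsilon\qquad(f\in K')
\end{equation}
by the definition of the different \cite[III, Proposition~7]{Serre}. Neither formula requires the residue extension to be separable.

Let $G$ be a finite group and $V$ a $k[G]$-module. A \emph{weighting} of $V$ is a basis together with a positive real weight for each basis vector. A polynomial or power series in this basis has \emph{initial monomial} $\mu$ if $\mu$ occurs in it and all other monomials that occur have larger weight. An \emph{orbit function} is a map $\phi:G\to S(V)$ of the form $\phi(\tau)=\sum_i a_i\,\tau(b_i)$ with $a_i,b_i\in S(V)$. The orbit functions form a ring, and $\sum_\tau\phi(\tau)=\sum_i a_i\Tr(b_i)$.

\begin{defn}
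The module $V$ is \emph{good of degree $r$} if, for some weighting and some orbit function $\phi$, the sum $\sum_{\tau\in G}\phi(\tau)$ has a squarefree initial monomial of degree $r$. It \emph{isolates a subgroup $H$ in degree $r$} if there are a weighting, an orbit function $\phi$ and a squarefree monomial $\mu$ of degree $r$ such that, for every $\tau\in G$, all monomials of $\phi(\tau)-1_H(\tau)\mu$ have larger weight than $\mu$.
\end{defn}

For the trivial group every module is good of degree $0$.

\begin{prop}\label{tracecriterion}
Let $G$ act on a smooth affine variety $U$ and fix a closed point $u$ with maximal ideal $\fm$. Let $\theta_1,\dots,\theta_c$ be invariant functions which are part of a regular system of parameters at $u$, and let $\omega$ generate $K_U+\mathrm{div}(\theta_1\cdots\theta_c)$ at $u$. Suppose that
\[V=\fm/(\fm^2+(\theta_1,\dots,\theta_c))\]
is good of degree $r$. Let $v$ be a divisorial valuation whose centre contains $u$, and let $\varepsilon$ be a real number with $v(\Tr f)\ge\varepsilon$ for all $f\in\cO(U)$. Then
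\[A_v(\omega)\ge\varepsilon.\]
The inequality is strict if $r<\dim I_GV$ and $G$ fixes the centre pointwise.
\end{prop}

\begin{rem}
The first step of the proof is Fedder's criterion \cite{Fedder}, combined with the argument of Hara and Watanabe \cite{HW} that $F$-pure pairs are lc. Its use for functions with squarefree initial monomial is familiar from the theory of Frobenius splitting, see \cite{Knutson}.
\end{rem}

\begin{proof}[Proof (of Proposition~\ref{tracecriterion})]
Let $x_1,\dots,x_N$ be regular parameters at $u$ and let $F$ be a function with initial monomial $x_1\cdots x_N$ for some weights. We first show that $\eta=dx_1\wedge\dots\wedge dx_N/F$ satisfies $A_v(\eta)\ge0$. The monomial $(x_1\cdots x_N)^{p-1}$ occurs in $F^{p-1}$. Hence the Cartier operator $\mathcal C$ maps $F^{p-1}dx_1\wedge\dots\wedge dx_N$ to a generator of $K_U$ at $u$, and so $\mathcal C\eta$ is a unit multiple of $\eta$. On the other hand, the formula for $\mathcal C$ in coordinates along the divisor of $v$ gives $A_v(\mathcal C\eta)\ge A_v(\eta)/p$. Thus $A_v(\eta)\ge A_v(\eta)/p$, as claimed.

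Now let $T=\sum a_i\Tr(b_i)\in S(V)$ have the squarefree initial monomial $\mu$ of degree $r$. We may assume that $a_i,b_i$ are homogeneous with $\deg a_i+\deg b_i=r$ and that the weights are pairwise distinct. Lift the basis to functions $z_j\in\fm$, read $a_i,b_i$ as polynomials in the $z_j$, and form $\tilde T=\sum a_i\Tr(b_i)$ with the action of $G$ on $U$. Then $v(\tilde T)\ge\varepsilon$ and
\[\tilde T\equiv T\quad\bmod\ \fm^{r+1}+(\theta_1,\dots,\theta_c).\]
Add a large constant to the weights of all $z_j$, and give the $\theta_i$ much larger weights still. Then $\tilde T$ has initial monomial $\mu$. The first step, applied to
\[F=\tilde T\cdot\theta_1\cdots\theta_c\cdot\prod_{z_j\nmid\mu}z_j,\]
yields $A_v(\omega)\ge v(\tilde T)+\sum_{z_j\nmid\mu}v(z_j)\ge\varepsilon$.

If $r<\dim I_GV$, some element of $I_GV$ has an initial variable $z_j$ that does not divide $\mu$. Lift this element to a sum $z$ of functions of the form $\sigma f-f$, and use $z$ instead of the factor $z_j$ of $F$. If $G$ fixes the centre pointwise, then $v(z)>0$ and the inequality becomes strict.
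\end{proof}

The next two lemmas are our means of producing good modules.

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(a)] Let $V$ be filtered by submodules. If a direct summand of the associated graded module is good of degree $r$, then so is $V$.
\item[(b)] Let $V'$, $V''$ be $k[G]$-modules. If $V'$ isolates $H$ in degree $r'$ and $V''$ is good of degree $r''$ for $H$, then $V'\oplus V''$ is good of degree $r'+r''$ for $G$.
\item[(c)] If $V_i$ is good for $G_i$ for each $i$, then $\bigoplus V_i$ is good for every subgroup of $\prod G_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adding a direct summand does no harm. By induction it suffices to pass from $\bar V=V'\oplus V/V'$ to $V$, where $V'$ is a submodule. A vector space complement to $V'$ identifies $S(V)$ with the bigraded ring $S(\bar V)$. We may take the expression $\sum a_i\Tr(b_i)$ for $\bar V$ to be bihomogeneous. Evaluating it with the action on $V$ only adds terms of larger degree in $V'$. So the initial monomial is unchanged if we add a large constant to the weights in $V'$.

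(b) Let $\phi'$, $\mu'$ and $\phi''$, $\mu''$ be the given orbit functions and monomials. The formula for $\phi''$ makes sense on all of $G$. The sum $\sum_{\tau\in G}\phi'(\tau)\phi''(\tau)$ equals $\mu'\sum_{\tau\in H}\phi''(\tau)$ plus monomials whose factor from $S(V')$ is heavier than $\mu'$. After multiplying the weights in $V'$ by a large constant, its initial monomial is $\mu'\mu''$.

(c) For the full product, multiply the orbit functions. A trace for a group is also a trace for each of its subgroups.
\end{proof}

\begin{lemma}\label{isolate}
The module $V$ isolates $H$ in each of the following cases.
\begin{enumerate}
\item[(a)] $H$ is normal of index $p$ and acts trivially, and $\sigma-1$ has rank at least $p-1$ on $V$ for a generator $\sigma$ of $G/H$. The degree is $p-1$.
\item[(b)] $V$ is the permutation module of a $G$-set and $H$ is the stabilizer of a subset.
\item[(c)] $V=V_1\oplus\dots\oplus V_r$, and there are linear forms $\xi_j$ on $V_j$ such that $1_H$ is a linear combination of functions $\tau\mapsto\prod_j\xi_j(\tau z_j)$ with $z_j\in V_j$. The degree is $r$.
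\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operators $1-\sigma^j$, $1\le j<p$, have the same image. Choose $z_j$ such that the vectors $z_j-\sigma^jz_j$ are part of a basis, and put $\phi(\tau)=\prod_{j=1}^{p-1}(\tau z_j-\sigma^jz_j)$.

(b) Let $\mu$ be the product of the basis vectors in the subset. Give them weight $1$ and the others weight $2$, and put $\phi(\tau)=\tau(\mu)$.

(c) Choose $e_j\in V_j$ with $\xi_j(e_j)=1$. Give weight $1$ to $e_j$ and weight $2$ to a basis of $\ker\xi_j$. Then $\prod_j\tau z_j$ is $\prod_j\xi_j(\tau z_j)\cdot e_1\cdots e_r$ plus heavier monomials.
\end{proof}

\section{The Smooth Case}\label{smooth}

In this section we assume that $p\ge5$, that $X$ is a smooth projective curve of genus $g_X\ge2$ and that $G$ is a non-trivial $p$-group of automorphisms of $X$. We put $W=H^0(X,\Omega_X^{\otimes2})$.

\begin{theorem}\label{smooththm}
Unless $p=5$ and $g_X=2$, the $k[G]$-module $W$ is good of a degree smaller than
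\[\dim I_GW=3g_X-3-\dim W_G.\]
\end{theorem}

\begin{example}\label{roquette}
Suppose that a curve of genus $h$, with $2\le h<p-1$, has an automorphism $\sigma$ of order $p$. By the Riemann--Hurwitz formula the quotient is rational, with a single branch point of conductor $3$. So the curve is $y^p-y=x^2$, with $\sigma(y)=y+1$ and $h=(p-1)/2$. Its $p$-rank is zero by the Deuring--Shafarevich formula, and $\infty$ is the only fixed point. The quadratic differential $e_i=y^i\,dx^{\otimes2}$ has order $2p-6-2i$ at $\infty$, and $\sigma^ae_i=\sum_j\binom ija^je_{i-j}$. For $i=(p+1)/2$, summing over $a\in\mathbb F_p$ gives the identity
\begin{equation}\label{quadric}
\Tr(e_i^2)=-i(i-1)\,e_0e_2-i^2e_1^2
\end{equation}
in the symmetric algebra. If $e_1$ is heavy, the initial monomial is $e_0e_2$. So the span of $e_0,\dots,e_{(p+1)/2}$ is good of degree $2$ for $\langle\sigma\rangle$. For $p\ge7$ these differentials are holomorphic, and $\sigma-1$ has rank at least $4$ on their span. For $p=5$ the last one, $e_3$, has a double pole.
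\end{example}

\begin{proof}[Proof (of Theorem~\ref{smooththm})]
Let $|G|=p^\nu$ and choose a chain $1=N_0\subset\dots\subset N_\nu=G$ of normal subgroups with $|N_i|=p^i$. Let $X_i=X/N_i$, of genus $g_i$, and let $\sigma_i$ generate $N_{i+1}/N_i$. The submodule $W_i=W^{N_i}$ is the space of sections of a line bundle $L_i$ on $X_i$, the invariant direct image of $\Omega_X^{\otimes2}$. We have
\[L_i=\Omega_{X_i}^{\otimes2}\Big(\sum_Q\lfloor 2d_Q/e_Q\rfloor\,[Q]\Big),\]
where $e_Q$ and $d_Q$ are the ramification index and the different exponent of $X\to X_i$ over $Q$; compare \cite[Section~2]{KK}. Since $d_Q\ge2e_Q-2$ and $e_Q\ge5$, each branch point has coefficient at least $3$. Put $\ell_i=\deg L_i$. The pull-back of $L_{i+1}$ is contained in $L_i$, so $\ell_{i+1}\le\ell_i/p$. If $g_i\ge2$ and $i<\nu$, we therefore have
\begin{equation}\label{dims}
\ell_i\ge4g_i-4,\qquad \dim W_i=\ell_i+1-g_i,\qquad \dim W_{i+1}\le\lfloor\ell_i/p\rfloor+1.
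\end{equation}
If $g_i>p$, the rank of $\sigma_i-1$ on $W_i/W_{i+1}$ is thus at least
\[\dim W_i-2\dim W_{i+1}\ \ge\ \tfrac35\ell_i-g_i-1\ \ge\ \tfrac75(g_i-1)-2\ \ge\ p.\]

Let $b$ be the smallest index such that $g_b\le p$ or $b=\nu$. For $i<b$, the module $W_i/W_{i+1}$ isolates $N_i$ in $N_{i+1}$ by Lemma~\ref{isolate}(a). By Lemma~\ref{rules} and induction we obtain:
\begin{equation}\label{layers}
W/W_i\ \text{ is good of degree $(p-1)i$ for $N_i$, for all } i\le b.
\end{equation}
Moreover, right exactness of coinvariants gives
\begin{equation}\label{room}
\dim I_GW\ \ge\ pi+\dim I_GW_i\qquad\text{for all } i\le b.
\end{equation}
If $b=\nu$, this proves the theorem. So let $b<\nu$. By (\ref{layers}), (\ref{room}) and Lemma~\ref{rules} it is enough that $W_b$ isolates $N_b$ in a degree at most $\dim I_GW_b$, with strict inequality if $b=0$.

We first assume that $g_b\ge2$. Then $G/N_b$ has order $p$ by Lemma~\ref{psquare}. By (\ref{dims}), the rank of $\sigma_b-1$ on $W_b$ is at least $\ell_b-\lfloor\ell_b/p\rfloor-g_b$. If $g_b\ge p-1$, this is at least $(11g_b-16)/5\ge p$, and Lemma~\ref{isolate}(a) applies. Otherwise $X_b$ is the curve of Example~\ref{roquette}, which settles the case $b=0$. If $b>0$, the cover $X\to X_b$ is ramified because $X_b$ has $p$-rank zero. Then $\ell_b\ge2p-3$, the rank is at least $(3p-7)/2\ge p-1$, and Lemma~\ref{isolate}(a) applies again.

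We now assume that $g_b\le1$. Then $b>0$ and $X_{b-1}\to X_b$ is ramified. As $p\ge5$, the group $E=G/N_b$ consists of translations, either of an elliptic curve or of the affine line. Let $q=|E|$. If
\begin{equation}\label{ample}
\ell_b\ \ge\ q+2g_b-1,
\end{equation}
then by Riemann--Roch some section of $L_b$ vanishes at all points but one of a free orbit. So $W_b$ isolates $N_b$ in degree $1$, by Lemma~\ref{isolate}(c) for the evaluation at that point, and we are done.

If the branch locus of $X_{b-1}\to X_b$ contains a free orbit, then $\ell_b\ge4g_b-4+3q$ and (\ref{ample}) holds. Otherwise $X_b$ is the $x$-line and $X_{b-1}$ is given by $y^p-y=f(x)$, where $f$ is a polynomial all of whose exponents are prime to $p$. Its degree $m$ exceeds $2$ because $g_{b-1}>p$. We have
\[\ell_b\ \ge\ -4+\lfloor 2(m+1)(p-1)/p\rfloor\ \ge\ m-2,\]
so (\ref{ample}) holds if $q<m$.

If finally $q\ge m$, we apply Proposition~\ref{heisenberg} below to the action of $G/N_{b-1}$ on $X_{b-1}$ and to the submodule $W'=H^0(X_{b-1},\Omega^{\otimes2})$ of $W_{b-1}$. One part of a graded module of $W'$ isolates $N_b$ in $G$, and the other part isolates $N_{b-1}$ in $N_b$. Together with (\ref{layers}) and (\ref{room}) for $i=b-1$, Lemma~\ref{rules} gives the result.
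\end{proof}

\begin{prop}\label{heisenberg}
Let $Y$ be the curve $y^p-y=f(x)$, where $f$ is a polynomial of degree $m>2$ with exponents prime to $p$. Let $\Gamma$ be a $p$-group of automorphisms whose centre contains the group $Z$ generated by $\sigma:y\mapsto y+1$. Suppose that $\Gamma/Z$ is a group of at least $m$ translations $x\mapsto x+\beta$. Then $W'=H^0(Y,\Omega_Y^{\otimes2})$ has a filtration by submodules with graded module $V'\oplus V''$, such that $V'$ isolates $Z$ in $\Gamma$ and $V''$ isolates $1$ in $Z$. The sum of the two degrees is smaller than $\dim I_\Gamma W'$.
\end{prop}

\begin{proof}
Put $x_l=x^{p^l}$. By Lemma~\ref{translations} we have $m=Q+1$ with $Q=p^s$ and $s\ge1$, and an element $\tau\in\Gamma$ acts by
\[x_l\mapsto x_l+\beta^{p^l},\qquad y\mapsto y+\sum_{l<s}c_l(\beta)\,x_l+\text{constant}.\]
The divisor of the invariant differential $dx$ is $((p-1)Q-2)[\infty]$. Omitting the factor $dx^{\otimes2}$, a basis of $W'$ therefore consists of the monomials
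\begin{equation}\label{basis}
x^iy^j\qquad\text{with}\quad 0\le j<p,\quad pi+(Q+1)j\le2(p-1)Q-4.
\end{equation}
Define the \emph{level} of $x^iy^j$ as $j$ plus the sum of the digits of $i$ in base $p$. This is its total degree in $y$ and the $x_l$, if all exponents are taken smaller than $p$. Replacing $x_l^p$ by $x_{l+1}$ lowers the total degree, so $\Gamma$ does not raise the level. Let $W'_0$ be the submodule spanned by the monomials with $j=0$, and let $F_d\subset W'/W'_0$ be the submodule spanned by the monomials of level at most $d$. We put
\[V'=W'_0\oplus\bigoplus_{d=p-2}^{p+2s-3}F_d/F_{d-1},\qquad V''=F_{p-3}\oplus(W'/W'_0)/F_{p+2s-3}.\]

We check the condition of Lemma~\ref{isolate}(c) for $V'$. On $W'_0$ we take the evaluation at $x=0$, which yields the functions $\beta^i$ for all $i<Q$. Each $d$ in the above range can be written uniquely as $2l+j$ with $0\le l<s$ and $j\in\{p-2,p-1\}$. Put $M=(x_0\cdots x_{l-1})^2$. For $0\le a<j$ the monomial $z=Mx_l^{j-1-a}y^{a+1}$ has level $d$. It satisfies (\ref{basis}), because its pole order is at most $Q+(p-1)(Q+1)$. If $\xi$ is the coefficient of $Mx_l^{j-1}y$ in $F_d/F_{d-1}$, then
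\[\xi(\tau z)=(a+1)\,c_l(\beta)^a.\]
So the two summands that belong to $l$ together yield all powers $c_l^a$ with $a\le2p-5$, in particular those with $a<p$. By Lemma~\ref{translations}, the resulting products span all functions on $\Gamma/Z$. Hence $V'$ isolates $Z$ in degree $2s+1$.

For $2\le j<p$ consider the monomial
\[z_j=x^{Q-1-(j-2)Q/p}\,y^j.\]
Its pole order is $(p+2)Q-p+j$, so it satisfies (\ref{basis}). Its level is $s(p-1)+2\ge p+2s-1$. Thus the $p-2$ elements $(\sigma-1)z_j$ are non-zero in the second summand of $V''$. They are linearly independent, as they involve different powers of $x$. Furthermore $(\sigma-1)y^2=2y$ is non-zero in $F_{p-3}$. By Lemma~\ref{isolate}(a), $V''$ isolates $1$ in $Z$ in degree $p-1$.

Finally, $W'$ contains $x^iy$ and $x^iy^2$ for all $i<Q$. So $\sigma-1$ has rank at least $2Q>2s+p$ on $W'$.
\end{proof}

\section{The Stable Case}\label{stable}

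In this section we assume that $p\ge5$, that $2g-2+n>0$ and that $(g,n)$ is none of $(1,1)$, $(2,0)$, $(2,1)$. We prove the following theorem, which contains the positive half of Theorem~\ref{main}.

\begin{theorem}\label{stablethm}
Let $v$ be a divisorial valuation of the function field of $\Mb_{g,n}$ and let $\eta$ be a non-zero rational $m$-canonical form. If $\eta$ is a section of $m(K_{\cMb_{g,n}}+\delta)$ near the generic point of the centre of $v$, then $A_v(\eta)\ge0$. If it is a section of $mK_{\cMb_{g,n}}$ there, then $A_v(\eta)>0$. In particular, $(\Mb_{g,n},\partial)$ is lc and $\Mb_{g,n}$ is klt.
\end{theorem}

\begin{proof}
By (\ref{hurwitz}), regular and logarithmic pluricanonical forms on the coarse space pull back to forms of the same kind on the stack. So the last assertion follows from the others.

\'Etale locally on $\Mb_{g,n}$, the stack is $[U/\Gamma]$ for a smooth affine variety $U$ and a finite group $\Gamma$ \cite[Lemma~2.2.3]{AV}. The action is faithful, and we may assume that the boundary in $U$ has simple normal crossings. Extend $v$ to a valuation $v'$ with a centre on $U$, rescaled to have value group $\ZZ$. Let $G\subset\Gamma$ be its wild inertia group, the $p$-group of those $\sigma$ with $v'(\sigma f-f)>v'(f)$ for all $f\ne0$. Below $k(U)^G$ the ramification is tame. So (\ref{hurwitz}) and (\ref{trace}) hold with one and the same $\varepsilon$, the trace being taken over $G$.

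Shrink $U$ to a $G$-stable affine open subset that meets the centre, on which the boundary has equation $\prod_{j\in J}t_j=0$ with $v'(t_j)>0$, the map $(t_j):U\to\Aff^J$ is smooth, and the log canonical sheaf has a generator $\omega$. It suffices to prove that
\begin{equation}\label{goal}
A_{v'}(\omega)\ge\varepsilon,\qquad\text{with strict inequality if } J=\emptyset.
\end{equation}

The group $G$ permutes the $t_j$ up to units. For each orbit $o\subset J$ adjoin an invariant variable $\theta_o$, and put $s_j=t_j/\theta_o$ for $j\in o$. Let $U'$ be the spectrum of the ring generated by $\cO(U)$, the $\theta_o$ and the $s_j^{\pm1}$. It is the base change of $U\to\Aff^J$ along the map $t_j=\theta_os_j$. Hence it is smooth over the affine space with coordinates $\theta_o$, and $G$ acts on it. Its sheaf of relative differentials over this affine space is the pull-back of $\Omega^1_U(\log\delta)$, equivariantly, with $ds_j/s_j$ corresponding to $dt_j/t_j$. The form $\omega'=\omega\wedge\bigwedge_o d\theta_o/\theta_o$ generates $K_{U'}+\mathrm{div}(\prod\theta_o)$.

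Let $v''$ be the Gauss extension of $v'$ for which $v''(\theta_o)$ is the common value of the $v'(t_j)$, $j\in o$. Its divisor is the product of the divisor of $v'$ with a torus, whose coordinates are one $s_j$ from each orbit. Hence $A_{v''}(\omega')=A_{v'}(\omega)$. The valuation $v''$ has a centre on $U'$. Expanding in powers of the $\theta_o$ shows that $v''(\Tr f)\ge\varepsilon$ and $v''(\sigma f-f)>0$ for all $f\in\cO(U')$ and $\sigma\in G$. In particular $G$ fixes the centre pointwise.

Choose a closed point of the centre and let $(X,D)$ be the corresponding pointed curve. Then $G\subset\Aut(X,D)$, and the module $V$ of Proposition~\ref{tracecriterion} is $H^0(X,\omega_X^{\otimes2}(D))$. It is good by Proposition~\ref{stablegood} below, so the inequality in (\ref{goal}) holds.

Let $J=\emptyset$, so that $X$ is smooth. If $G=1$, then $\varepsilon=0<A_{v'}(\omega)$. If $G\ne1$, then $g\ge2$, and $(p,g)\ne(5,2)$ because the automorphism in Example~\ref{roquette} has only one fixed point. So Theorem~\ref{smooththm}, applied to the submodule $H^0(X,\Omega_X^{\otimes 2})$ of $V$, makes the inequality strict.
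\end{proof}

\begin{prop}\label{stablegood}
Let $(X,D)$ be a stable $n$-pointed curve of genus $g$ and let $G\subset\Aut(X,D)$ be a $p$-group. Then $V=H^0(X,\omega_X^{\otimes2}(D))$ is good.
\end{prop}

\begin{proof}
Let $\cN$ be the set of nodes. Let $Y$ run through the components of the normalization, let $D_Y$ be the divisor of marked points and branches of nodes on $Y$, and put $V_Y=H^0(Y,\Omega_Y^{\otimes2}(D_Y))$. Taking the coefficient of $(dz/z)^{\otimes2}$ at each node gives an exact sequence
\begin{equation}\label{nodes}
0\to\bigoplus_YV_Y\to V\to k[\cN]\to0.
\end{equation}
Let $N$ be the kernel of the action of $G$ on $\cN$. By a theorem of Gluck \cite{Gluck}, a permutation group of odd order admits a subset with trivial setwise stabilizer. So $k[\cN]$ isolates $N$ by Lemma~\ref{isolate}(b).

As its order is odd, $N$ fixes both branches of each node. Hence it preserves each $Y$ and fixes $D_Y$ pointwise. Let $N_Y$ be its image in $\Aut(Y)$, so that $N\subset\prod N_Y$. If $N_Y\ne1$, then $Y$ has genus at least $2$, by stability and because $p\ge5$. Call $Y$ \emph{exceptional} if $N_Y\ne1$, $p=5$ and $Y$ has genus $2$. For every other component, $V_Y$ is good for $N_Y$ by Theorem~\ref{smooththm}. If no component is exceptional, Lemma~\ref{rules} finishes the proof.

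An exceptional component is the curve of Example~\ref{roquette}. Since $(g,n)\ne(2,0),(2,1)$, the divisor $D_Y$ is the single point $\infty$, and this point is a branch of a node. A $5$-group of automorphisms of $Y$ acts faithfully on the six Weierstrass points. So the stabilizer of $Y$ in $G$ acts through $N_Y=\langle\sigma\rangle$, and it preserves the decomposition
\[H^0(Y,\Omega_Y^{\otimes2}(2[\infty]))=V'_Y\oplus k\cdot x\,dx^{\otimes2},\qquad V'_Y=\langle e_0,\dots,e_3\rangle.\]
Here $V'_Y$ is good for $N_Y$ by (\ref{quadric}), and $x\,dx^{\otimes2}$ is invariant. We choose these decompositions compatibly along each $G$-orbit of components.

Suppose that no two exceptional components meet. Divide $V$ by the sum of the non-exceptional $V_Y$. Restriction to the exceptional components, together with the coefficients at the remaining nodes, embeds the quotient into
\[\bigoplus_{Y\text{ exceptional}}V'_Y\ \oplus\ k[\cN],\]
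where $x\,dx^{\otimes2}$ serves as the basis vector for the node on $Y$. This embedding is an isomorphism, by a count of dimensions in (\ref{nodes}). We conclude as before, with $V'_Y$ in place of $V_Y$.

If two exceptional components meet, their union is $X$, and $G$ is contained in $\langle\sigma\rangle\times\langle\sigma'\rangle$. Then $V$ contains $e_i$ and $e'_i$ for $i\le2$, and $e=e_3+ce'_3$ for some $c\ne0$. We have $\sigma^a\sigma'^{\,b}e=e+h(a)+c\,h'(b)$, where $h(a)=3ae_2+3a^2e_1+a^3e_0$ and $h'$ is defined in the same way. Since $\sum_a1=\sum_ah(a)=0$, the trace of $e^4$ under the full product is
\[6c^2\,\Big(\sum_ah(a)^2\Big)\Big(\sum_bh'(b)^2\Big).\]
Each of the two sums is the quadric (\ref{quadric}). We obtain the initial monomial $e_0e_2e'_0e'_2$, and Lemma~\ref{rules}(c) passes to the subgroup $G$.
\end{proof}

Theorem~\ref{stablethm} has the following consequences. The first one shows that the Deligne--Mumford compactification is determined by the open variety $M^\circ_{g,n}$ of smooth pointed curves without automorphisms.

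\begin{cor}\label{lcmodel}
Let $g\ge4$, and let $R$ be the graded ring of pluricanonical forms that are regular on $M^\circ_{g,n}$ and satisfy $A_v\ge0$ for all divisorial valuations $v$. Then $R$ is finitely generated and $\mathrm{Proj}\,R=\Mb_{g,n}$. In particular $M^\circ_{g,n}$ is of log general type.
\end{cor}

\begin{proof}
By Lemma~\ref{branch}, the complement of $M^\circ_{g,n}$ agrees with $\partial$ in codimension one. By Theorem~\ref{stablethm}, $R$ is therefore the section ring of $K_{\Mb_{g,n}}+\partial$. The pull-back of this divisor to the stack is $13\lambda-\delta+\psi=\kappa_1+\lambda$. It is ample because $\kappa_1$ is ample \cite{Cornalba} and $\lambda$ is semiample \cite[V.2]{FC}.
\end{proof}

\begin{cor}\label{forms}
Every global section of $K_{\cMb_{g,n}}$ is regular on the smooth locus of every birational model of $\Mb_{g,n}$. The space of these forms has dimension at least $h^0(\cMb_{g,n}\otimes\mathbb C,K)$.
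\end{cor}

\begin{proof}
For $m=1$, the inequality $A_v(\eta)>0$ says that $\eta$ has no pole. The second statement is semicontinuity over $\ZZ$.
\end{proof}

\section{The Characteristics Two and Three}\label{small}

In this section we assume that $g\ge4$. Let $S\subset\Mb_{g,n}$ be the locus of curves with an unmarked elliptic tail of $j$-invariant $0$. It is irreducible of codimension $2$. For $p\le3$ these are exactly the supersingular tails. The following theorem completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{smallthm}
Let $p\in\{2,3\}$, and let $\eta$ generate a multiple of $K_{\Mb_{g,n}}$ at the generic point of $S$. There is a divisorial valuation $v$ with centre $S$ such that $A_v(\eta)<0$ if $p=2$ and $A_v(\eta)\le0$ if $p=3$. As $S\subset\partial$, the pair $(\Mb_{g,n},\partial)$ is not lc in either case.
\end{theorem}

\begin{rem}
We compare elliptic tails with cusps, an idea that comes from the work of Schubert \cite{Schubert} and of Hassett and Hyeon \cite{HH} on pseudostable curves. The special feature of $p=2,3$ is the multiplicity of the discriminant along the cuspidal locus. In characteristic zero it is $2$, and formula (\ref{answer}) below gives the log discrepancy $2/3$ of the singularity $\frac13(1,1)$ found along $S$ in \cite{HM}.
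\end{rem}

\begin{proof}[Proof (of Theorem~\ref{smallthm})]
Let $C$ be a smooth $n$-pointed curve of genus $g-1$, and let $X_0$ be obtained by making an ordinary cusp at a further point $P$. A vector field on $X_0$ is a section of $T_C(2[P])$, a line bundle of negative degree, and so vanishes. As $X_0$ is a reduced curve with a planar singularity, its miniversal deformation therefore has a smooth base $B$ of dimension $3g-3+n$, and $B$ is smooth over the miniversal base of the cusp. By \cite{Artin, Elkik} we may take $B$ to be a variety, versal at every point, over which the family is, \'etale locally around its singular points, given by
\begin{align*}
y^2+a_1xy+a_3y&=x^3+a_4x+a_6&&\text{if }p=2,\\
y^2&=x^3+a_2x^2+a_4x+a_6&&\text{if }p=3.
\end{align*}
The $a_i$ that appear here are part of a system of coordinates on $B$. The discriminant and the $j$-invariant of this cubic are
\begin{align*}
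\Delta&=a_3^4+a_1^4a_4^2+a_1^3a_3^3+a_1^5a_3a_4+a_1^6a_6,& j&=a_1^{12}/\Delta&&\text{if }p=2,\\
\Delta&=a_2^2a_4^2-a_4^3-a_2^3a_6,& j&=a_2^6/\Delta&&\text{if }p=3.
\end{align*}
The cuspidal fibres lie over the smooth subvariety $\Sigma$ of codimension $2$ defined by $a_1=a_3=0$ and by $a_2=a_4=0$, respectively. After shrinking $B$, the subvariety $\Sigma$ is irreducible and all other fibres are stable. So we have an \'etale map $B\setminus\Sigma\to\cMb_{g,n}$. The polynomial $\Delta$ is linear in $a_6$ with coprime coefficients, hence irreducible, and so it is an equation for the pull-back of $\delta$.

Let $w$ be the order of vanishing along $\Sigma$ and let $\omega_B$ generate $K_B$. Then
\[A_w(\omega_B)=2,\qquad w(j)>0,\qquad w(\Delta)=\begin{cases}4&\text{if }p=2,\\3&\text{if }p=3.\end{cases}\]
Extend $w$ to a complete discrete valuation ring $R$ with algebraically closed residue field over which the cubic acquires good reduction. After a change of $x$ and $y$ that is invertible over $R$, its coefficients are $u^ia'_i$, where the $a'_i$ define an elliptic curve $\mathcal E$ over $R$ and $12\,w(u)=w(\Delta)$, see \cite[VII.1.3, VII.5.5]{Silverman}. The special fibre of $\mathcal E$ has $j$-invariant $0$.

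Let $z$ be a parameter along the zero section of $\mathcal E$. Blowing up the ideal $(u,z)$ gives a semistable curve with one node, of equation $zz'=u$. Contracting its elliptic component gives back our cubic, with $x$ and $y$ unit multiples of $z'^2$ and $z'^3$ near the node. This modification of the cubic takes place over the cusp only. It can therefore be carried over to the pull-back $\mathcal X'$ of our family to $R$. The result is the stable model $\mathcal X$, which has a supersingular tail attached at a node $zz'=u$. By versality, the normalization of the generic cuspidal fibre is a generic $(n+1)$-pointed curve of genus $g-1$. Hence the restriction $v$ of $w$ to the function field of $\Mb_{g,n}$ has centre $S$.

At the cusp, $\omega_{\mathcal X'/R}$ is generated by the invariant differential of the cubic, which is $u^{-1}$ times that of $\mathcal E$. A global section of $\omega_{\mathcal X'/R}$ is thus a section of $\omega_{\mathcal X/R}$ if and only if its coefficient lies in the ideal $(u,x,y)$. The dualizing sheaf of the cuspidal fibre is globally generated, so
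\[H^0(\mathcal X',\omega_{\mathcal X'/R})/H^0(\mathcal X,\omega_{\mathcal X/R})\cong R/uR.\]
Consequently, if $\alpha$ generates the determinant of the Hodge bundle of $\mathcal X'$, then $u\alpha$ does so for $\mathcal X$. The classes $\psi$ of the two models agree, and we suppress them.

The isomorphism $K=13\lambda-2\delta+\psi$ extends from $B\setminus\Sigma$ to $B$, because $\Sigma$ has codimension $2$. Under it, $\omega_B$ corresponds to $\Delta^2\alpha^{13}$ up to a unit. By Lemma~\ref{branch} below, a generator $\eta$ of $mK_{\Mb_{g,n}}$ corresponds to $(u^3(u\alpha)^{13})^m$ up to a unit. Therefore
\begin{equation}\label{answer}
A_w(\eta)=A_w(\omega_B)+16\,w(u)-2\,w(\Delta)=2-\tfrac23\,w(\Delta).
\end{equation}
This is $-2/3$ if $p=2$ and $0$ if $p=3$. Finally $A_v(\eta)\le A_w(\eta)$ by (\ref{hurwitz}).
\end{proof}

\begin{lemma}\label{branch}
For $g\ge4$ and every $p$, the only divisor in $\cMb_{g,n}$ whose general member has a non-trivial automorphism is $\delta_1$. We have $K_{\cMb_{g,n}}=13\lambda-2\delta+\psi$, and the pull-back of $K_{\Mb_{g,n}}$ is $K_{\cMb_{g,n}}-\delta_1$.
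\end{lemma}

\begin{proof}
The formula for $K_{\cMb_{g,n}}$ holds in characteristic zero \cite{HM, Logan}. It then holds over $\ZZ$, because the stack is smooth over $\ZZ$ with irreducible fibres.

On a smooth curve, the quadratic differentials fixed by an automorphism of prime order are the sections of a line bundle of degree at most $2g-2$ on the quotient. They thus have codimension at least $g-2\ge2$, and so does the fixed locus of the automorphism in the deformation space. The general members of the boundary divisors have no automorphisms, except for the involution $\iota$ of the tail on $\delta_1$. It remains to show that the different exponent along $\delta_1$ is $1$. This is clear for $p\ne2$.

For $p=2$ the exponent is the multiplicity of $\delta_1$ in the fixed scheme of $\iota$. If it were at least $2$, the involution of a general member $C\cup_PE$ would extend to a deformation over $k[t]/(t^2)$ with equation $zz'=t$ at the node. Here $z$ is a parameter on $E$ and $z'$ is a parameter on $C$. As $E$ is ordinary, we have $\iota z\equiv z+cz^2+\cdots$ modulo $t$, with $c\ne0$. Write $\iota z'=z'+tf$. Comparing the coefficients of $tz$ in $\iota(z)\iota(z')=t$ gives $f(P)=c$. On $C\setminus\{P\}$ we have $\iota=1+t\zeta$ for a vector field $\zeta$, and $\zeta(z')=f|_C$. So $\zeta$ is a non-zero regular vector field on $C$, which is impossible.
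\end{proof}

\section{Appendix}\label{appendix}

We prove here the two facts about Artin--Schreier covers that were used in Section~\ref{smooth}. We assume that $p\ge5$. The shape of $f$ in the first lemma is due to Lehr and Matignon \cite{LM}; we include a proof since we also need the last assertion.

\begin{lemma}\label{translations}
Let $f\in k[x]$ have degree $m>2$ and exponents prime to $p$. Let $E\subset k$ be a finite subgroup of order at least $m$ such that, for each $\beta\in E$,
\[f(x+\beta)-f(x)=h_\beta^p-h_\beta\qquad\text{for some } h_\beta\in k[x].\]
Then $m=p^s+1$ with $s\ge1$, and $h_\beta=h_\beta(0)+\sum_{l<s}c_l(\beta)x^{p^l}$. The monomials with exponents smaller than $p$ in the $2s$ functions $\beta^{p^l}$ and $c_l(\beta)$, $0\le l<s$, span all functions $E\to k$.
\end{lemma}

\begin{proof}
Suppose that some exponent of $f$ has digit sum $r\ge3$ in base $p$, and let $m'$ be the largest such exponent. Write $m'=p^{k_1}+\dots+p^{k_r}$ with $0=k_1\le\dots\le k_r$, and put $i=m'-p^{k_2}$. Then $i$ is prime to $p$, has digit sum at least $2$ and exceeds $m'/2$. The terms of $f$ with digit sum at most $2$ contribute to $f(x+\beta)-f(x)$ only terms with digit sum at most $1$. So $x^{p^ji}$ does not occur in this difference for $j\ge1$. If $a$ is the coefficient of $x^i$ in $h_\beta$, it follows that $a^{p^j}$ is the coefficient of $x^{p^ji}$ in $h_\beta$ for all $j$. Hence $a=0$, and $x^i$ does not occur in the difference either. But by Lucas' theorem its coefficient there is a polynomial in $\beta$ of degree exactly $p^{k_2}<m$. This contradicts $|E|\ge m$.

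Thus $f=cx+\sum_{l=0}^sr_lx^{1+p^l}$ with $r_s\ne0$ and $s\ge1$. Comparing coefficients shows that $h_\beta$ has the stated form, and that
\[c_{s-1}^p=r_s\beta,\qquad c_{l-1}^p=c_l+r_l\beta\quad(0<l<s),\qquad -c_0=r_0\beta+\sum_{l=0}^sr_l\beta^{p^l}.\]
By the first two relations, our $2s$ functions have the same linear span as the functions $\beta^{p^l}$ with $-s\le l<s$. By the third one, $\beta^{1/p^s}$ is a root of a fixed polynomial of degree $p^{2s}$, so $|E|\le p^{2s}$. Additive polynomials of degree less than $|E|$ induce all homomorphisms from $E^{1/p^s}$ to $k$. Hence the span is $\mathrm{Hom}(E,k)$. Our functions therefore separate points and generate the algebra of all functions on $E$. The $p$-th power of each of them lies in $\mathrm{Hom}(E,k)$ again. By induction on the total degree, exponents smaller than $p$ suffice.
\end{proof}

\begin{lemma}\label{psquare}
If a group of order $p^2$ acts faithfully on a smooth projective curve of genus $h\ge2$, then $h>p$.
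\end{lemma}

\begin{proof}
Each branch point contributes at least $2p^2-2p$ to the Riemann--Hurwitz formula. So $2h-2\ge2p^2-4p$, unless the quotient is rational with a single branch point. In that case the conductor-discriminant formula gives $2h=\sum_{\chi\ne1}(\mathfrak f(\chi)-2)$, where $\mathfrak f(\chi)$ is the conductor of the character $\chi$, an integer that is at least $2$ \cite[VI, \S\S2--3]{Serre}. The characters of conductor at most $2$ form a subgroup, which is proper since $h>0$. Hence $2h\ge p^2-p>2p$.
\end{proof}

\end{document}
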